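\documentclass[11pt]{amsart}
\usepackage{fullpage,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem*{theoremcited}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{coro}{Corollary}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\bQ}{\mathbf{Q}}
\newcommand{\bR}{\mathbf{R}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{The number of critical regions of model predictive controllers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The optimal control of a linear plant with quadratic cost and polyhedral input constraints is a piecewise affine function of the state. For $m$ saturating inputs and horizon $N$, the classical bound on the number of pieces is $3^{mN}$. We determine the worst-case growth rate when the plant and the cost are fixed and the horizon increases. The number of pieces is at most $2^{mN}$ times a polynomial in $N$, and this remains true for every simple polytope of admissible inputs, however many facets it has. The rate $2^m$ is attained, for one input by an explicit plant with four states, even if pieces with the same feedback gain are merged. For saturating inputs it is also approached by asymptotically stable plants. In contrast, the growth is polynomial for a single saturating input when the eigenvalues of the plant are nonnegative and different from~$1$.
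\end{abstract}

\maketitle

\section{Introduction}

Explicit model predictive control rests on a structure theorem for the problem
\begin{equation}\label{e-mpc}
\begin{gathered}
\text{minimize}\quad \frac12\sum_{t=0}^{N-1}\bigl(x_t^\top Qx_t+u_t^\top Ru_t\bigr)+\frac12x_N^\top Px_N\\
\text{subject to}\quad x_{t+1}=Ax_t+Bu_t,\qquad u_t\in U,\qquad 0\le t<N .
\end{gathered}
\end{equation}
Here the initial state $x_0\in\R^n$ is a parameter, $Q$ and $P$ are positive semidefinite, $R$ is positive definite, and $U\subset\R^m$ is a polyhedron with the origin in its interior. We call $(A,B,Q,R,P)$ the \emph{plant}. The minimizer $u=(u_0,\dots,u_{N-1})$ is unique. The \emph{pattern} of $x_0$ is the sequence $(F_0,\dots,F_{N-1})$, where $F_t$ is the smallest face of $U$ containing~$u_t$.

\begin{theoremcited}[\cite{BMDP,SGD}]
The minimizer of~\eqref{e-mpc} depends continuously on $x_0$. The states with a given pattern form a set defined by finitely many strict or weak affine inequalities, on which the minimizer is affine.
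\end{theoremcited}

Those of these sets which have nonempty interior are the \emph{critical regions}, and we denote their number by $\cR(N)$. An explicit controller stores them in a table, together with the affine law $x_0\mapsto u_0$ on each of them. Thus $\cR(N)$ measures the size of the controller; see~\cite{BBM} for background. Counting all patterns gives $\cR(N)\le 3^{mN}$ for the box $U=[-1,1]^m$, and for this reason the size is commonly said to grow exponentially with the horizon. This count, however, ignores that the parameter has a fixed dimension and that the data do not depend on time. To our knowledge, it was not known whether exponential growth occurs in~\eqref{e-mpc} for a fixed plant, nor at what rate.

Exponential examples are known for general parametric programs, beginning with the one of Murty~\cite{Murty}. They include the deformed products of Amenta and Ziegler~\cite{AZ} and the sparse examples of G\"artner, Helbling, Ota and Takahashi~\cite{GHOT}, whose inequalities couple consecutive variables. For quadratic objectives, see G\"artner, Jaggi and Maria~\cite{GJM}, and Mairal and Yu~\cite{MY}. In dual form, the result of~\cite{MY} says that a box-constrained quadratic program with $N$ variables and one parameter can have $(3^N+1)/2$ pieces. So the base $3$ is the right one when the Hessian may be chosen freely for each $N$. Within control theory, M\"onnigmann~\cite{Mon} described how the patterns for successive horizons are related, and Geyer, Torrisi and Morari~\cite{GTM} showed how to merge regions carrying the same law.

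We first show, in Section~\ref{s-upper}, that the classical bound is exponentially too large for every plant. For a polytope $U$, let $\kappa(U)$ be the largest number of faces, $U$ included, which contain a given vertex.

\begin{theorem}\label{t-upper}
For every plant with $n$ states and every polytope $U$, there is a constant $C$ such that
\[
\cR(N)\le C\,N^{4n^2+5n}\,\kappa(U)^N\qquad\text{for all }N\ge1 .
\]
\end{theorem}

If $U$ is simple, then $\kappa(U)=2^m$. Informally, a saturating input has three possible conditions at each time, but the state has too few coordinates to choose freely between the two opposite saturations. It can only choose freely between touching a bound and barely missing it.

For a linear cost, one would count the cells of the arrangement of hyperplanes orthogonal to the edges of $U^N$, as in~\cite{OR}, and obtain a polynomial bound. For a quadratic cost the walls between regions depend on the pattern, and this argument fails. We use a finer arrangement, whose cells determine the minimizer only up to a small error. The exponential factor accounts for what remains undecided, and our second result shows that it is needed.

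\begin{theorem}\label{t-lower}
Let $U=[-1,1]$, $Q=P=I$, $R=1$, and
\begin{equation}\label{e-plant}
A=\begin{pmatrix}0&-3/2&-1&7/2\\0&1/2&0&5/2\\0&0&1/64&0\\0&0&0&1\end{pmatrix},
\qquad
B=\begin{pmatrix}2\\-1\\0\\0\end{pmatrix}.
\end{equation}
For every $N$, at least $2^N$ critical regions meet each neighborhood of the state $(0,3,0,1)$. The law $x_0\mapsto u_0$ has at least $2^{N-1}$ different linear parts on them.
\end{theorem}

\begin{coro}\label{c-rate}
Let $U\subset\R^m$ be a simple polytope. The maximum over all plants of $\limsup_N\cR(N)^{1/N}$ equals $2^m$. The same holds for the number of different affine laws $x_0\mapsto u_0$.
\end{coro}

These two statements are proved in Section~\ref{s-lower}. Like the examples cited above, the construction doubles the number of pieces at each of a sequence of rapidly decreasing scales. Here the scales are produced by one mode of the plant.

The last state of~\eqref{e-plant} is constant, as a reference value is in a tracking problem. In Section~\ref{s-stable} we remove it, with an arbitrarily small loss in the rate. A plant is \emph{stable} if all the eigenvalues of $A$ have modulus less than~$1$.

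\begin{theorem}\label{t-stable}
Let $U=[-1,1]$. For every $p\ge4$, there is a stable plant with $3p+3$ states such that $\cR(N)\ge 2^{(p-3)(\lfloor N/p\rfloor-1)}$ for all $N\ge p$.
\end{theorem}

By taking products, the supremum of the growth rate over stable plants with $U=[-1,1]^m$ is therefore $2^m$ as well. The plants of Theorem~\ref{t-stable} have oscillating modes. We show in Section~\ref{s-poly} that with one input, exponential growth requires either such a mode or the eigenvalue~$1$.

\begin{theorem}\label{t-poly}
Let $U=[-1,1]$, and suppose that the eigenvalues of $A$ are real, nonnegative and different from~$1$. There is a constant $k$, independent of $N$ and $x_0$, such that $F_t\ne F_{t+1}$ for at most $k$ values of $t$. In particular, $\cR(N)=O(N^k)$.
\end{theorem}

\section{Bounding the number of critical regions}\label{s-upper}

We write $|\cdot|$ for the Euclidean norm. Implied constants may depend on the plant and on $U$, but not on $N$ or $x_0$.

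When the states are eliminated from~\eqref{e-mpc}, the Hessian can have exponentially large entries. We separate them out by the usual device of running the unstable modes backwards in time. Let $\Pi_s$ and $\Pi_u$ be the spectral projections of $A$ for the eigenvalues of modulus at most $1$ and greater than $1$, respectively. Since $A$ is invertible on the range of $\Pi_u$, the matrix $A^j\Pi_u$ is defined for all integers $j$. For $0\le t\le N$, put
\begin{gather*}
(\Gamma u)_t=\sum_{0\le j<t}A^{t-1-j}\Pi_sBu_j-\sum_{t\le j<N}A^{t-1-j}\Pi_uBu_j,\\
(\Phi\xi)_t=A^t\xi,\qquad Mu=\sum_{0\le j<N}A^{-1-j}\Pi_uBu_j .
\end{gather*}
The trajectory $x=(x_0,\dots,x_N)$ is then $x=\Gamma u+\Phi(x_0+Mu)$. With the block diagonal matrices $\bQ=\operatorname{diag}(Q,\dots,Q,P)$ and $\bR=\operatorname{diag}(R,\dots,R)$, define
\[
H=\bR+\Gamma^\top\bQ\Gamma,\qquad
G=\{\Gamma^\top\bQ\Phi\xi+M^\top\omega\mid \xi,\omega\in\R^n\}.
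\]
The space $G$ has dimension at most $2n$. The blocks of $\Gamma$ have norm $O(N^{n-1})$, so $\|H\|=O(N^{2n})$. Moreover, $u^\top Hu\ge\rho|u|^2$, where $\rho>0$ is the least eigenvalue of $R$.

\begin{lemma}\label{l-vi}
If $u$ is the minimizer of~\eqref{e-mpc} for some $x_0$, there is $g\in G$ such that
\begin{equation}\label{e-vi}
\ip{(Hu)_t+g_t}{w-u_t}\ge0\qquad\text{for all }w\in U,\quad 0\le t<N .
\end{equation}
\end{lemma}

\begin{proof}
The gradient of the cost with respect to $u$ is $\bR u+(\Gamma+\Phi M)^\top\bQ x$. This equals $Hu+g$, where $g\in G$ corresponds to $\xi=x_0+Mu$ and $\omega=\Phi^\top\bQ x$. So~\eqref{e-vi} is the optimality condition on the product $U^N$.
\end{proof}

We now prove Theorem~\ref{t-upper}. If a family of facets of $U$ has empty intersection, the largest distance from a point of $U$ to its members is bounded away from zero, by compactness. Hence we can fix $\varepsilon>0$ such that, for every point of $U$, the facets within distance $\varepsilon$ of it have a common vertex. Set
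\[
L=\operatorname{diam}(U)\max_{u\in U^N}|Hu|,\qquad \delta=\frac{\rho\varepsilon^2}{2N},\qquad J=\lceil L/\delta\rceil .
\]
Consider on $G$ the affine functions
\[
g\mapsto\ip{g_t}{v-v'}-j\delta,
\]
where $0\le t<N$, $0\le j\le J$, and $v,v'$ are vertices of $U$. As $L=O(N^{2n+1/2})$, their number is $K=O(N^{2n+5/2})$. Call two elements of $G$ \emph{equivalent} if each of these functions has the same sign, in $\{-,0,+\}$, at both. The classes are the faces of an arrangement of at most $K$ hyperplanes in dimension at most $2n$. There are $O(K^{2n})=O(N^{4n^2+5n})$ of them~\cite[\S6.1]{Mat}.

Let $(u,g)$ and $(u',g')$ satisfy~\eqref{e-vi}, with $u,u'\in U^N$ and $g,g'$ equivalent. We claim that $|u-u'|\le\varepsilon$.

Fix $t$, and let $v^*$ be a vertex of $U$ minimizing $\ip{g_t}{\cdot}$. Let $W$ be the set of vertices $v$ with $0\le\ip{g_t}{v-v^*}\le J\delta$. By equivalence, $v^*$ also minimizes $\ip{g'_t}{\cdot}$, the vector $g'_t$ defines the same set $W$, and
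\begin{equation}\label{e-close}
|\ip{g_t-g'_t}{v-v^*}|\le\delta\qquad\text{for all }v\in W .
\end{equation}
By~\eqref{e-vi}, $u_t$ is a convex combination of vertices $v$ minimizing $\ip{(Hu)_t+g_t}{\cdot}$. Each of these satisfies
\[
\ip{g_t}{v-v^*}\le\ip{(Hu)_t}{v^*-v}\le L ,
\]
and so lies in $W$. Thus $u_t$ belongs to the convex hull of $W$, and so does $u'_t$ for the same reason. Now~\eqref{e-close} gives $|\ip{g_t-g'_t}{u_t-u'_t}|\le2\delta$. Take $w=u'_t$ in~\eqref{e-vi}, take $w=u_t$ in the same inequality for $(u',g')$, and sum over $t$. We obtain
\[
\rho|u-u'|^2\le(u-u')^\top H(u-u')\le\ip{g-g'}{u'-u}\le2N\delta=\rho\varepsilon^2 ,
\]
as claimed.

For each class that arises in Lemma~\ref{l-vi}, choose one minimizer $u$ associated with it. For each $t$, choose a vertex $v_t$ common to the facets within distance $\varepsilon$ of $u_t$. If $u'$ is any minimizer associated with the same class, every facet containing $u'_t$ contains $v_t$. The smallest face containing $u'_t$ is therefore one of at most $\kappa(U)$ faces. Each class thus accounts for at most $\kappa(U)^N$ patterns, and Theorem~\ref{t-upper} follows.

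\section{A plant with four states attaining the growth rate}\label{s-lower}

Our lower bounds use the following standard observation.

\begin{lemma}\label{l-open}
Suppose that a feasible input sequence satisfies the Karush--Kuhn--Tucker conditions of~\eqref{e-mpc} at $x_0$, and that its active constraints are linearly independent and have positive multipliers. Then it is the minimizer, and $x_0$ is interior to the set of states with the same pattern.
\end{lemma}

\begin{proof}
The conditions are sufficient, by convexity. Treating the active constraints as equalities gives a nonsingular linear system for the inputs and the multipliers. Its solution is continuous in $x_0$, so near $x_0$ the multipliers stay positive and the other constraints stay strict.
\end{proof}

We now prove Theorem~\ref{t-lower}. Write the state of~\eqref{e-plant} as $x_t=(y_t,\zeta_t,s_t,r)$, so that $s_t=64^{-t}s_0$, and set
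\[
z_t=\zeta_t-3r,\qquad v_t=r-u_t .
\]
The dynamics becomes
\[
z_{t+1}=\tfrac12z_t+v_t,\qquad y_{t+1}=r-\bigl(2z_{t+1}+\tfrac12z_t+s_t\bigr).
\]
In the sum $u_t^2+y_{t+1}^2+\zeta_{t+1}^2$, the terms in $rz_t$ and $rz_{t+1}$ cancel. Up to terms which do not depend on the inputs, the cost is
\begin{equation}\label{e-cost}
\sum_{t=0}^{N-1}\Bigl(3z_{t+1}^2+\tfrac12z_tz_{t+1}+\tfrac14z_t^2+2s_tz_{t+1}+\tfrac12s_tz_t\Bigr).
\end{equation}
We use $z_1,\dots,z_N$ as the decision variables, and take $r=1$ and $0<s_0\le1/3$. The constraint $u_t\le1$ reads $v_t=z_{t+1}-z_t/2\ge0$; let $\mu_t$ be its multiplier. The constraints $u_t\ge-1$ will be inactive. Stationarity with respect to $z_{t+1}$ is the equation
\[
6z_{t+1}+\tfrac12z_t+2s_t+q_{t+1}=\mu_t ,
\]
where $q_N=0$ and $q_t=(z_{t+1}+z_t+s_t+\mu_t)/2$ for $t<N$. Since $z_t/2=z_{t+1}-v_t$, these relations can be written as a backward recursion:
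\begin{equation}\label{e-back}
\begin{aligned}
v_t+\mu_t&=\eta_t:=7z_{t+1}+q_{t+1}+2s_t,\\
z_t&=2z_{t+1}-2v_t,\\
q_t&=\tfrac12(z_{t+1}+z_t+s_t+\mu_t).
\end{aligned}
\end{equation}
The slack $v_t$ and the multiplier $\mu_t$ enter the first equation with the same sign. Hence, whenever $\eta_t>0$, complementarity can be satisfied in both ways.

Let $S$ be any subset of $\{0,\dots,N-1\}$. Start from $z_N=q_N=0$ and run~\eqref{e-back}, choosing $(v_t,\mu_t)=(\eta_t,0)$ if $t\in S$ and $(v_t,\mu_t)=(0,\eta_t)$ otherwise. We show by downward induction that
\begin{equation}\label{e-ind}
|z_t|\le7s_t,\qquad |q_t|\le6s_t .
\end{equation}
This is clear for $t=N$. If it holds for $t+1$, then $|7z_{t+1}+q_{t+1}|\le55s_{t+1}<s_t$, whence
\[
s_t<\eta_t<3s_t .
\]
It follows that $|z_t|\le(\frac{14}{64}+6)s_t\le7s_t$ and $|q_t|\le\frac12(\frac7{64}+7+1+3)s_t\le6s_t$.

Consequently, $1-3s_t<u_t<1$ for $t\in S$, whereas $u_t=1$ and $\mu_t>0$ for $t\notin S$. By Lemma~\ref{l-open}, the state $x_0=(0,z_0+3,s_0,1)$ is interior to a critical region on which the input is unsaturated exactly at the times in $S$. By~\eqref{e-ind}, this state tends to $(0,3,0,1)$ as $s_0\to0$. This gives the $2^N$ regions.

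It remains to compare the feedback laws. On the region of $S$, the minimizer is found by minimizing~\eqref{e-cost} subject to $u_t=1$ for $t\notin S$. Its derivative with respect to $z_0$, with $s_0$ and $r$ fixed, is given by the homogeneous problem, in which $s_t=0$ and the constraints are $z_{t+1}=z_t/2$ for $t\notin S$. The optimal cost of the latter from time $t$ on is $c_tz_t^2/2$, where $c_N=0$ and
\[
c_t=\frac52+\frac{c_{t+1}}4\quad\text{if }t\notin S,\qquad
c_t=\frac12-\frac1{4(6+c_{t+1})}\quad\text{if }t\in S .
\]
In the second case the optimal choice is $z_{t+1}=-z_t/(2(6+c_{t+1}))$. The two maps $c_{t+1}\mapsto c_t$ are injective on $[0,\infty)$, and their ranges are disjoint subsets of $(0,\infty)$. So $c_1$ determines $S\cap\{1,\dots,N-1\}$. If $0\in S$, the relation $u_0=r-z_1+z_0/2$ gives
\[
\frac{\partial u_0}{\partial\zeta_0}=\frac12+\frac1{2(6+c_1)} .
\]
This number takes $2^{N-1}$ different values, which completes the proof of Theorem~\ref{t-lower}.

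\begin{proof}[Proof of Corollary~\ref{c-rate}]
The upper bound is Theorem~\ref{t-upper}. For the lower bound, choose a vertex of $U$. The facets through it are given by $m$ inequalities $\ip{a_i}{u}\le1$ with linearly independent $a_i$. Feed the input $\ip{a_i}{u}$ to the $i$th of $m$ copies of the plant of Theorem~\ref{t-lower}, and add the costs. Choose a set $S$ independently for each copy. For small $s_0$, all the inputs constructed above are close to the vertex, so the other facets are inactive. Lemma~\ref{l-open} gives $2^{mN}$ critical regions, carrying at least $2^{m(N-1)}$ different laws.
\end{proof}

\begin{remark}
The same example shows that with a single constraint, every pattern can occur. Delete the last state of~\eqref{e-plant}, which leaves a stable plant with three states. For the constraint $u_t\le0$, the proof above applies with $r=0$. The argument of Lemma~\ref{l-open} shows that all $2^N$ patterns persist for the constraint $u_t\le b$ if $b>0$ is small. Dividing states and inputs by $b$, we obtain $\cR(N)=2^N$ for $U=(-\infty,1]$.
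\end{remark}

\section{Stable plants with exponentially many critical regions}\label{s-stable}

In Section~\ref{s-lower}, the constant state held the input exactly on the boundary of $U$, with a zero multiplier, and a small geometric term then decided the pattern. To prove Theorem~\ref{t-stable}, we saturate three inputs in each period of length $p$ by means of a large decaying state. A filter then makes these three inputs hold all the others on the boundary. We begin with the filter, writing $*$ for convolution.

\begin{lemma}\label{l-filter}
Let $b_t=-1$ if $p$ divides $t$, and $b_t=1$ otherwise. There are real numbers $f_0,\dots,f_{p-1}$ such that the coefficients $\tau_k$ of
\[
T(\theta)=\sum_{|k|<p}\tau_ke^{ik\theta}=2+\Bigl|\sum_{k=0}^{p-1}f_ke^{ik\theta}\Bigr|^2
\]
satisfy $(\tau*b)_t=0$ whenever $t\not\equiv0,\pm1\pmod p$.
\end{lemma}

\begin{proof}
Let $\theta_j=2\pi j/p$, and choose $c$ with $2\cos\theta_1<c<2$. The numbers
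\[
T_0=\alpha\,\frac{2(2-c)}{p-2},\qquad T_j=\alpha\,(c-2\cos\theta_j)\quad(0<j<p)
\]
are all at least $2$ if $\alpha$ is large. The kernel $K(\theta)=p^{-2}|\sum_{k=0}^{p-1}e^{ik\theta}|^2$ is nonnegative and satisfies $\sum_jK(\theta-\theta_j)=1$. It equals $1$ at $0$ and vanishes at the other $\theta_j$. Hence $T(\theta)=\sum_jT_jK(\theta-\theta_j)$ is an even trigonometric polynomial of degree less than $p$, with $T\ge2$ and $T(\theta_j)=T_j$. By the Fej\'er--Riesz theorem, a nonnegative even trigonometric polynomial of degree less than $p$ is the squared modulus of a real polynomial in $e^{i\theta}$ of degree less than $p$. Applied to $T-2$, this provides the $f_k$.

The discrete Fourier transform of $b$ equals $p-2$ at $j=0$ and $-2$ elsewhere. So the transform of $\tau*b$ equals $-2\alpha(c-2\cos\theta_j)$ for every $j$, including $j=0$. This is the transform of a sequence supported on the residues $0,\pm1$.
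\end{proof}

Set $\beta=640\sum_k|\tau_k|$ and $\gamma=3+(\sum_k|f_k|)^2$. Consider the signals defined by
\[
w_{t+p}=-\tfrac12w_t-\tfrac32u_t,\qquad h_{t+p}=\tfrac1{64}h_t,\qquad
y_t=w_t+u_t,\qquad e_t=\sum_{k=0}^{p-1}f_ku_{t-k},
\]
and the cost
\begin{equation}\label{e-cost2}
\frac12\sum_{t=0}^{N-1}\bigl(u_t^2+(u_t-h_t)^2+e_t^2+\beta y_t^2\bigr)
+\frac\gamma2\Bigl(p\,u_{N-p}+\sum_{k=1}^{p-1}u_{N-k}\Bigr)^2 .
\end{equation}
This is a problem of the form~\eqref{e-mpc}. The state at time $t$ consists of
\[
(u_{t-p},\dots,u_{t-1}),\quad(w_t,\dots,w_{t+p-1}),\quad(h_t,\dots,h_{t+p-1}),
\]
and three output coordinates which store $u_{t-1}-h_{t-1}$, $e_{t-1}$ and $\sqrt\beta\,y_{t-1}$. We take $R=1$, let $Q$ be the sum of the squares of the output coordinates, and obtain $P$ by adding to $Q$ the terminal term of~\eqref{e-cost2}. The initial outputs only add a constant to the cost. These data do not depend on $N$. The matrix $A$ is block triangular, and its nonzero eigenvalues satisfy $\lambda^p=-1/2$ or $\lambda^p=1/64$, so the plant is stable.

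Fix $N\ge p$, and put $\bar u_t=b_{t-N}$ and $\sigma_t=64^{-t/p}$. Call a time $t$ \emph{forced} if $t-N\equiv0,\pm1\pmod p$. Let $\cT$ be the set of unforced times with $0\le t<N-p$. It has at least $(p-3)(\lfloor N/p\rfloor-1)$ elements, and $\bar u_t=1$ on it. We shall show that every subset $S$ of $\cT$ is the set of unsaturated times on some critical region.

We look for a minimizer $u=\bar u-v$, where $v$ vanishes outside $\cT$. We choose the initial state, as a function of $v$, so that $u_t=\bar u_t$ for $t<0$ and
\[
w_t=-\bar u_t+3\sum_{j\ge0}(-2)^jv_{t+jp},\qquad
h_t=\begin{cases}\Lambda\bar u_t\sigma_t&\text{if $t$ is forced,}\\ \beta\sigma_t&\text{otherwise.}\end{cases}
\]
The constant $\Lambda>0$ will be fixed last. These sequences satisfy the recurrences for $w$ and $h$, so the formulas hold along the whole trajectory once they hold for $0\le t<p$. In particular,
\begin{equation}\label{e-y}
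y_t=2v_t+3\sum_{j\ge1}(-2)^jv_{t+jp}.
\end{equation}
This vanishes for $t\ge N-p$, and we set $y_t=0$ beyond the horizon.

Let $\nabla_t$ be the derivative of~\eqref{e-cost2} with respect to $u_t$, the initial state being held fixed. For $j\ge1$ we have $\partial y_{t+jp}/\partial u_t=3(-1/2)^j$. For $t\in\cT$, it follows that
\[
\nabla_t=(\tau*u)_t-h_t+\beta\Bigl(y_t+3\sum_{j\ge1}(-\tfrac12)^jy_{t+jp}\Bigr).
\]
By Lemma~\ref{l-filter}, $(\tau*\bar u)_t=0$ on $\cT$. Therefore
\begin{equation}\label{e-grad}
-\nabla_t/\beta=\sigma_t-2v_t+(Ev)_t\qquad(t\in\cT),
\end{equation}
where $E$ is the linear map on $\R^{\cT}$ given by
\[
(Ev)_t=\beta^{-1}(\tau*v)_t-(y_t-2v_t)-3\sum_{j\ge1}(-\tfrac12)^jy_{t+jp}.
\]
We estimate $E$ in the norm $\|v\|=\max_t|v_t|/\sigma_t$. Suppose that $\|v\|\le1$. Since $\sigma_{t-k}\le64\sigma_t$ for $|k|<p$, the first term has modulus at most $\sigma_t/10$. By~\eqref{e-y}, the second has modulus at most $3\sigma_t\sum_{j\ge1}32^{-j}=\frac3{31}\sigma_t$. The same estimate gives $|y_t|\le\frac{65}{31}\sigma_t$ for all $t\ge0$, so the third term has modulus at most $\frac{195}{31}\sigma_t\sum_{j\ge1}128^{-j}<\sigma_t/20$. Hence $\|E\|\le1/4$.

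Given $S\subset\cT$, the contraction principle yields $v$ such that
\[
v_t=\tfrac12\bigl(\sigma_t+(Ev)_t\bigr)\quad(t\in S),\qquad v_t=0\quad(t\notin S).
\]
From $\|v\|\le\frac12+\frac18\|v\|$ we get $\|v\|\le4/7$ and $\|Ev\|\le1/7$. We check the hypotheses of Lemma~\ref{l-open} at each kind of time.
\begin{enumerate}
\item If $t\in S$, then $\frac37\sigma_t\le v_t\le\frac47\sigma_t$, so $0<u_t<1$. By~\eqref{e-grad}, $\nabla_t=0$.
\item If $t\in\cT\setminus S$, then $u_t=1$, and~\eqref{e-grad} gives $\nabla_t\le-\frac67\beta\sigma_t<0$.
\item Let $t\ge N-p$ be unforced. Then $t>N-p$ and $u_t=1$. The expression squared in the terminal term of~\eqref{e-cost2} equals $-p+(p-1)=-1$, so this term contributes $-\gamma$ to $\nabla_t$. The terms in $y$ contribute nothing. Since $h_t>0$ and all inputs have modulus at most $1$, we get $\nabla_t\le2+(\sum_k|f_k|)^2-\gamma<0$.
\item If $t$ is forced, then $u_t=\bar u_t=\pm1$, and $\nabla_t+\Lambda\bar u_t\sigma_t$ does not depend on $\Lambda$. For $\Lambda$ large, $\bar u_t\nabla_t<0$ at all such times.
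\end{enumerate}
The choice of $\Lambda$ does not affect the first three cases. Thus $u$ is feasible, the gradient vanishes at the unsaturated times, and all active constraints have positive multipliers. Lemma~\ref{l-open} gives a critical region for each $S$, which proves Theorem~\ref{t-stable}.

\section{A polynomial bound for plants with nonnegative eigenvalues}\label{s-poly}

Theorem~\ref{t-poly} resembles Feldbaum's bound on the number of switches of a time-optimal control for a plant with real eigenvalues; see~\cite{PBGM}. Its proof likewise uses Rolle's theorem. We assume the hypotheses of Theorem~\ref{t-poly} and keep the notation of Section~\ref{s-upper}.

Since $A$ has no eigenvalue of modulus $1$, the blocks of $\Gamma$ decay exponentially away from the diagonal, uniformly in $N$. So there are constants $C_0$ and $\vartheta<1$ with $|H_{tj}|\le C_0\vartheta^{|t-j|}$. In particular, there is a constant $L_0$ such that $|(Hu)_t|\le L_0$ for all $u\in[-1,1]^N$ and all $t$.

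The first lemma is proved with exponential weights, in the manner of Combes and Thomas~\cite{CT}.

\begin{lemma}\label{l-local}
There are constants $\delta>0$ and $D$ with the following property. If $u\in[-1,1]^N$ and $g$ satisfy~\eqref{e-vi}, and if $|g_j|<\delta$ for all times $j$ with $|j-t|\le D$, then $|u_t|<1$.
\end{lemma}

\begin{proof}
Choose $a>0$ so small that $C_0\sum_{k\in\mathbb Z}\vartheta^{|k|}(e^{a|k|}-1)\le\rho/2$. Put $\varphi_j=e^{-a|j-t|}$ and $\tilde u_j=\varphi_ju_j$. Since $|\varphi_j/\varphi_l-1|\le e^{a|j-l|}-1$, we have
\[
\sum_j\varphi_j^2u_j(Hu)_j=\tilde u^\top H\tilde u+\sum_{j,l}\Bigl(\frac{\varphi_j}{\varphi_l}-1\Bigr)H_{jl}\tilde u_j\tilde u_l
\ge\frac\rho2|\tilde u|^2\ge\frac\rho2u_t^2 .
\]
Taking $w=0$ in~\eqref{e-vi} gives $u_j(Hu)_j\le-u_jg_j\le\delta$ for $|j-t|\le D$. For the other $j$ we have $u_j(Hu)_j\le L_0$. The left-hand side is therefore at most
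\[
\delta\sum_{k\in\mathbb Z}e^{-2a|k|}+L_0\sum_{|k|>D}e^{-2a|k|},
\]
which is less than $\rho/2$ for $\delta$ small and $D$ large.
\end{proof}

We may assume that $\delta\le L_0$.

\begin{lemma}\label{l-intervals}
For every $g\in G$, the times $0,\dots,N-1$ can be partitioned into $O(1)$ exceptional times and $O(1)$ intervals, on each of which one of the conditions $g_t>L_0$, $g_t<-L_0$, $|g_t|<\delta$ holds throughout.
\end{lemma}

\begin{proof}
We first find a recurrence for $g$. Write $g=(\Gamma+\Phi M)^\top\bQ\Phi\xi+M^\top\omega$ for suitable $\xi,\omega$. Then $g_t=B^\top\pi_{t+1}$, where
\[
\pi_t=\sum_{j=t}^N(A^\top)^{j-t}(\bQ\Phi\xi)_j+(A^{-t}\Pi_u)^\top\omega .
\]
This sequence satisfies $\pi_t-A^\top\pi_{t+1}=QA^t\xi$ for $1\le t<N$. Let $\chi$ be the characteristic polynomial of $A$, let $\chi^*(z)=z^n\chi(1/z)$, and let $Z$ be the forward shift of sequences. By the Cayley--Hamilton theorem, $\tilde\pi=\chi(Z)\pi$ satisfies $\tilde\pi_t=A^\top\tilde\pi_{t+1}$. By the same theorem, $(\chi^*(Z)\tilde\pi)_t=\chi(A^\top)\tilde\pi_{t+n}=0$ for $1\le t\le N-2n$.

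Declare the last $2n$ times exceptional. The remaining part of $g$ satisfies $\psi(Z)g=0$, where $\psi=\chi\chi^*$. The polynomial $\psi=\sum_k\psi_kz^k$ has degree $d\le2n$, its roots are real and nonnegative, and $\psi(1)\ne0$.

For $\lambda\ge0$, applying $Z-\lambda$ to a finite sequence $(a_t)$ decreases its number of sign changes, zeros being ignored, by at most one. For $\lambda=0$ this is clear, and for $\lambda>0$ it is the discrete Rolle theorem for $(\lambda^{-t}a_t)$. So a sequence annihilated by $\psi(Z)$ has at most $d$ sign changes. Applying this to $(g_{t+1}-g_t)$, we split the times into at most $d+1$ intervals on which $g$ is monotone. The thresholds $\pm\delta$ and $\pm L_0$ cut each of these into at most five intervals.

It remains to bound the length of an interval on which $g$ is monotone and $\delta\le|g_t|\le L_0$. If $t,\dots,t+d$ lie in it, then
\[
0=\Bigl|\sum_k\psi_kg_{t+k}\Bigr|\ge|\psi(1)|\,\delta-|g_{t+d}-g_t|\sum_k|\psi_k| .
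\]
Thus $g$ moves by at least a fixed positive amount every $d$ steps, while its total variation on the interval is at most $2L_0$. The interval has length $O(1)$, and we declare its times exceptional.
\end{proof}

Let now $u$ be a minimizer, and let $g$ be given by Lemma~\ref{l-vi}. On the intervals of Lemma~\ref{l-intervals} where $g_t>L_0$ or $g_t<-L_0$, condition~\eqref{e-vi} forces $u_t=-1$ or $u_t=1$, respectively. On an interval where $|g_t|<\delta$, Lemma~\ref{l-local} shows that $u_t$ is unsaturated, except possibly within distance $D$ of the ends. The pattern therefore changes at most a constant number $k$ of times. There are $O(N^k)$ such patterns, which proves Theorem~\ref{t-poly}.

\begin{remark}
Three questions are not settled here. For a polytope which is not simple, we do not know whether the rate $\kappa(U)$ of Theorem~\ref{t-upper} can be approached. We do not know whether a single stable plant with $U=[-1,1]$ attains the rate $2$. Finally, the proof of Theorem~\ref{t-upper} uses that the feasible set is the product $U^N$, so it does not cover additional constraints on the state.
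\end{remark}

\begin{thebibliography}{99}

\bibitem{AZ} N. Amenta and G. M. Ziegler, Deformed products and maximal shadows of polytopes, in \emph{Advances in Discrete and Computational Geometry}, Contemp. Math. 223, Amer. Math. Soc., 1999, 57--90.

\bibitem{BMDP} A. Bemporad, M. Morari, V. Dua and E. N. Pistikopoulos, The explicit linear quadratic regulator for constrained systems, \emph{Automatica} 38 (2002), 3--20.

\bibitem{BBM} F. Borrelli, A. Bemporad and M. Morari, \emph{Predictive Control for Linear and Hybrid Systems}, Cambridge University Press, 2017.

\bibitem{CT} J. M. Combes and L. Thomas, Asymptotic behaviour of eigenfunctions for multiparticle Schr\"odinger operators, \emph{Comm. Math. Phys.} 34 (1973), 251--270.

\bibitem{GHOT} B. G\"artner, C. Helbling, Y. Ota and T. Takahashi, Large shadows from sparse inequalities, arXiv:1308.2495, 2013.

\bibitem{GJM} B. G\"artner, M. Jaggi and C. Maria, An exponential lower bound on the complexity of regularization paths, \emph{J. Comput. Geom.} 3 (2012), 168--195.

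\bibitem{GTM} T. Geyer, F. D. Torrisi and M. Morari, Optimal complexity reduction of polyhedral piecewise affine systems, \emph{Automatica} 44 (2008), 1728--1740.

\bibitem{MY} J. Mairal and B. Yu, Complexity analysis of the Lasso regularization path, in \emph{Proc. 29th International Conference on Machine Learning}, 2012.

\bibitem{Mat} J. Matou\v{s}ek, \emph{Lectures on Discrete Geometry}, Springer, 2002.

\bibitem{Mon} M. M\"onnigmann, On the structure of the set of active sets in constrained linear quadratic regulation, \emph{Automatica} 106 (2019), 61--69.

\bibitem{Murty} K. G. Murty, Computational complexity of parametric linear programming, \emph{Math. Programming} 19 (1980), 213--219.

\bibitem{OR} S. Onn and U. G. Rothblum, Convex combinatorial optimization, \emph{Discrete Comput. Geom.} 32 (2004), 549--566.

\bibitem{PBGM} L. S. Pontryagin, V. G. Boltyanskii, R. V. Gamkrelidze and E. F. Mishchenko, \emph{The Mathematical Theory of Optimal Processes}, Interscience, 1962.

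\bibitem{SGD} M. M. Seron, G. C. Goodwin and J. A. De Don\'a, Characterisation of receding horizon control for constrained linear systems, \emph{Asian J. Control} 5 (2003), 271--286.

\end{thebibliography}

\end{document}
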